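\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Hasse principle for Atkin--Lehner quotients]{Almost every Shimura curve
has an Atkin--Lehner quotient violating the Hasse principle over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set of quaternion discriminants $D$ of relative density one, the Shimura
curve $X_D$ has a quotient by an Atkin--Lehner group of order $8$ which violates
the Hasse principle over $\Q$. There is also an infinite family of such quotients
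by groups of order $4$. The Manin obstruction accounts for all these examples.
For a single involution without fixed points we decide in every case whether the
quotient has a rational point. In particular, if $\ell\equiv3\bmod4$ and $m$ are
odd primes with $\leg m\ell=-1$, then $X_{\ell m}/\om_m$ has a rational point
exactly when $\Q(\sqrt{-\ell})$ has class number $1$ or $(\ell,m)$ is $(23,5)$,
$(47,5)$ or $(31,13)$.
\end{abstract}

\maketitle

\section*{Introduction}

A Shimura curve $X_D$ of discriminant $D>1$ has no real points, so the Hasse
principle over $\Q$ is of interest only for its twists and quotients. Rotger,
Skorobogatov and Yafaev \cite{RSY} studied the quotient $X_{\ell m}/\om_m$ for odd
primes $\ell\equiv3\bmod4$ and $m$ with $\leg m\ell=-1$. Here the Atkin--Lehner
involution $\om_m$ has no fixed points. By descent they showed that the quotient
has no rational points if $X_{\ell m}$ has none over one or two explicit quadratic
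fields. For $m\equiv3\bmod4$, $m>7$, this gave a sufficient condition in terms of a
ray class group (\cite{RSY}, Thm.~5.1, Cor.~5.2), and a counter-example to the Hasse
principle with $(\ell,m)=(23,107)$.

Further sufficient conditions are due to Rotger \cite{Ro}, for points coming from
abelian surfaces over $\Q$, and to Rotger and de Vera-Piquero \cite{RV}; see also
\cite{dV}. In the complementary case $\ell\equiv1\bmod4$, Parent and Yafaev
\cite{PY} and Gillibert \cite{Gi} found infinite families of quotients whose only
possible rational points are CM-points. To obtain counter-examples one also needs
local points at all primes of good reduction, and this has been checked one curve at
a time, as in \cite{RV} and \cite{PS}. Clark and Stankewicz \cite{CS} obtained
infinitely many counter-examples among the twists of a given curve $X_D$. Among the
Atkin--Lehner quotients of the curves $X_D$ only finitely many seem to be known.

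We prove that \emph{for almost every $D$ some Atkin--Lehner quotient of $X_D$
violates the Hasse principle over $\Q$} (Theorem \ref{eight} and Corollary
\ref{density}). The group is generated by three involutions of the kind considered
in \cite{RSY}, and the hypotheses involve only congruences modulo $4$ and six
Legendre symbols. Two involutions suffice for an infinite family (Theorem
\ref{four}). In both cases every twisted covering is ruled out locally, so the Manin
obstruction applies; compare the final remark of \cite{RSY}. For one involution
without fixed points we replace the sufficient conditions above by a \emph{necessary
and sufficient condition, valid for all $D$} (Theorem \ref{one}). We do not prove
that infinitely many quotients by one involution are counter-examples; see the remark
at the end.

Section \ref{prel} collects known facts. In Section \ref{suff} we find local points
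by letting different involutions take care of different primes. This builds on
Clark's use of $\Q(\sqrt{-pD})$ for $X_D/\om_D$ \cite{Cl}. In Section \ref{nec} we
attach Galois characters to a point. They are projective versions of Jordan's
isogeny characters \cite{Jo}, and are closely related to the Shimura coverings of
\cite{Sk2}. The idea of working with them over the field of moduli is taken from
\cite{RV}. Section \ref{CM} deals with CM-points and two lemmas on quadratic fields.
The descent is carried out in Sections \ref{fam} and \ref{inv}. In the latter, the
reduction to a class number problem follows the pattern of Mazur \cite{Ma} and Momose
\cite{Mo}. The additional ingredient is that the characters at two prime factors of
$D$ can be combined so that their ramification at all other primes cancels.

\section{Preliminaries}\label{prel}

Let $D>1$ be a product of an even number of distinct primes, $B_D$ the quaternion
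algebra over $\Q$ of discriminant $D$, and $\cO_D$ a maximal order. A quadratic field
splits $B_D$ if and only if no prime factor of $D$ splits in it. The curve $X_D/\Q$
is the coarse moduli space of abelian surfaces $A$ with an action of $\cO_D$. For
$n\mid D$ let $I_n\subset\cO_D$ be the two-sided ideal of reduced norm $n$. The
Atkin--Lehner involution $\om_n$ sends $A$ to $A/A[I_n]$, and
$\om_n\om_{n'}=\om_{nn'/(n,n')^2}$. Put $X_D^{(n)}=X_D/\om_n$. We write $G_k$ for the
absolute Galois group of a field $k$.

\begin{proposition}\label{known}
Let $n>1$ divide $D$, and let $p$ be a prime.
\begin{enumerate}
\item[(i)] The involution $\om_n$ has a fixed point if and only if $B_D$ is split by
$\Q(\sqrt{-n})$, or $n=2$ and $B_D$ is split by $\Q(\sqrt{-1})$. Fixed points are
CM-points.
\item[(ii)] We have $X_D(\R)=\emptyset$. The curve $X_D^{(n)}$ has a real point if
and only if $\Q(\sqrt n)$ splits $B_D$.
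\item[(iii)] If $p\nmid D$, then $X_D^{(n)}(\Q_p)\ne\emptyset$ if and only if some
imaginary quadratic field splitting $B_D$ contains an integer of norm $p$ or $np$.
\item[(iv)] If $p\mid n$ and no prime factor of $D/p$ splits in $\Q(\sqrt{-n/p})$,
then $X_D^{(n)}(\Q_p)\neq\emptyset$.
\item[(v)] Suppose that $n\neq D$ and that $X_D^{(n)}$ has points everywhere locally.
Then $\ell=D/n$ is prime. If $\ell=2$, then $\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$ splits
$B_D$. If $\ell$ is odd, then $\leg n\ell=-1$. If $\ell\equiv3\bmod4$, then
$\Q(\sqrt{-\ell})$ splits $B_D$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii) see \cite{Ogg1} and \cite{Sh}. Part (iii) is \cite{RSY}, Lemma 1.2
and Cor.~2.2. Part (iv) is contained in Ogg's theorem (\cite{Ogg2}, p.~206, parts iii
and iv), combined with Eichler's embedding criterion. Part (v) is contained in
\cite{RSY}, Thm.~3.1.
\end{proof}

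Let $U'\subset U$ be groups of Atkin--Lehner involutions such that no element of
$U\setminus U'$ has a fixed point. Then $Z=X_D/U'\to Y=X_D/U$ is a torsor under
$V=U/U'$. Each continuous homomorphism $x:G_\Q\to V$ defines a twist ${}^xZ$. If no
twist has points everywhere locally, then the Brauer--Manin set
$Y(\mathbb A_\Q)^{\rm Br}$ is empty, and hence so is $Y(\Q)$ (\cite{Sk}, Thm.~6.1.2).

\section{Local points: sufficient conditions}\label{suff}

\begin{lemma}\label{ss}
Let $n>1$ divide $D$, and let $p$ be a prime not dividing $D/n$. If no prime factor
of $D/n$ splits in $\Q(\sqrt{-np})$, then $X_D^{(n)}(\Q_p)\ne\emptyset$.
\end{lemma}

\begin{proof}
The prime factors of $n$ other than $p$ ramify in this field. Apply Proposition
\ref{known} (iii) if $p\nmid n$, and (iv) if $p\mid n$.
\end{proof}

A \emph{cyclic triple} for $D$ is a triple of prime factors $\ell_1,\ell_2,\ell_3$ of
$D$, indexed modulo $3$, such that for all $j$
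$$\ell_j\equiv3\bmod4,\qquad \leg{D/\ell_j}{\ell_j}=-1,\qquad
\leg{\ell_j}{\ell_{j+1}}=-1 .$$
Put $m_j=D/\ell_j$ and $D_0=D/\ell_1\ell_2\ell_3$, so that $D_0>1$. Quadratic
reciprocity gives
\begin{equation}\label{sym}
\leg{\ell_{j+1}}{\ell_j}=1,\qquad \leg{\ell_{j-1}\ell_{j+1}}{\ell_j}=-1,\qquad
\leg{D_0}{\ell_j}=1 .
\end{equation}
The group $\langle\om_{m_1},\om_{m_2},\om_{m_3}\rangle$ has order $8$. It consists of
the $\om_n$ with $n=1$, $D_0$, $m_j$ or $\ell_{j-1}\ell_{j+1}$.

\begin{proposition}\label{loc8}
For any cyclic triple, $X_D/\langle\om_{m_1},\om_{m_2},\om_{m_3}\rangle$ has points
everywhere locally.
\end{proposition}

\begin{proof}
The curve $X_D^{(m_1)}$ has real points by Proposition \ref{known} (ii). Let $p$ be a
prime. If $\leg p{\ell_j}=-1$ for some $j$, then $\leg{-m_jp}{\ell_j}=-1$ and Lemma
\ref{ss} applies with $n=m_j$. This includes $p=\ell_1,\ell_2,\ell_3$. Otherwise
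$\leg p{\ell_j}=1$, and so $\leg{-D_0p}{\ell_j}=-1$, for all $j$. Then the lemma
applies with $n=D_0$.
\end{proof}

\begin{proposition}\label{loc4}
Let $D=6r_1r_2$, where $r_1,r_2$ are distinct primes congruent to $1$ modulo $24$
which are not squares modulo $13$. Then $X_D/\langle\om_{D/2},\om_{D/3}\rangle$ has
points everywhere locally.
\end{proposition}

\begin{proof}
Since $D/2\equiv3\bmod8$, the curve $X_D^{(D/2)}$ has real points. Lemma \ref{ss}
applies with $n=D/3$ if $p\equiv2\bmod3$, and with $n=D/2$ if $p$ is odd and
$p\not\equiv5\bmod8$. This leaves the primes $p\equiv13\bmod24$.

The discriminants $-52$ and $-312$ have one class per genus. Comparing genus
characters, we find that $p=a^2+13b^2$ if $\leg p{13}\neq-1$, and $p=6a^2+13b^2$
otherwise. In the second case $6p$ is the norm of $6a+b\sqrt{-78}$. Both
$\Q(\sqrt{-13})$ and $\Q(\sqrt{-78})$ split $B_D$, so $X_D^{(6)}(\Q_p)\neq\emptyset$
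by Proposition \ref{known} (iii). Finally, $\om_6=\om_{D/2}\om_{D/3}$.
\end{proof}

\section{Local points: necessary conditions}\label{nec}

Let $k$ be $\Q$ or $\Q_p$, and let $U$ be a group of Atkin--Lehner involutions. Let
$Q\in X_D(\bar k)$ be a non-CM point whose image in $X_D/U$ is $k$-rational. For
$\sigma\in G_k$ there is a unique $n_\sigma\mid D$ with $\sigma Q=\om_{n_\sigma}Q$,
and $\sigma\mapsto\om_{n_\sigma}$ is a homomorphism $G_k\to U$.

If a twist ${}^xZ$ as in Section \ref{prel} has a $\Q_p$-point, then it has
uncountably many, whereas the CM-points are countable. Hence there is a non-CM point
$Q$ for $k=\Q_p$ such that $x(\sigma)$ is the class of $\om_{n_\sigma}$ for all
$\sigma\in G_{\Q_p}$. Thus the results of this section apply to any twist with local
points.

Let $A/\bar k$ be the surface given by $Q$. Its ring of $\cO_D$-linear endomorphisms
is $\Z$. So there is an $\cO_D$-linear isogeny $f_\sigma:{}^\sigma\!A\to A$ with
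kernel ${}^\sigma\!A[I_{n_\sigma}]$, unique up to sign, and
$f_\sigma\circ{}^\sigma\!f_{\tau}=\pm(n_\sigma,n_\tau)f_{\sigma\tau}$.

For a prime $q\mid D$ the Tate module $T_qA$ is free of rank one over
$\cO_D\otimes\Z_q$. The commutant $C_q$ of $B_D$ on $T_qA\otimes\Q$ is therefore the
quaternion division algebra over $\Q_q$. Let $\rho_q(\sigma)\in C_q^*$ be the action
of $f_\sigma\circ\sigma$. Modulo $\Q^*$ this is a homomorphism.

The surface $A$ has a unique principal polarization inducing a fixed involution
$b\mapsto\delta^{-1}\bar b\delta$ of $\cO_D$, where $\delta^2=-D$ (see \cite{Jo}). Its
pull-back by $f_\sigma$ is $n_\sigma$ times the corresponding polarization of
${}^\sigma\!A$. An element of $C_q$ multiplies the Weil pairing by its reduced norm.
Writing $\chi_q$ for the cyclotomic character, we obtain
\begin{equation}\label{det}
{\rm Nrd}\,\rho_q(\sigma)=n_\sigma\chi_q(\sigma).
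\end{equation}
Let $q$ be odd. If $q\nmid n_\sigma$, then $\rho_q(\sigma)$ is a unit of the maximal
order of $C_q$. Let $z\in\F_{q^2}^*$ be its residue, and set
$$\psi_q(\sigma)=z^{1-q}\in\mu_{q+1}\subset\F_{q^2}^* .$$
This is a continuous character of the subgroup $\{\sigma: q\nmid n_\sigma\}$ of $G_k$.

\begin{lemma}\label{psi}
Let $q\mid D$ be odd, and suppose that $q\nmid n_\sigma$.
\begin{enumerate}
\item[(i)] If $q\mid n_\tau$, then $\psi_q(\tau\sigma\tau^{-1})=\psi_q(\sigma)^{-1}$
and $\psi_q(\tau^2)=1$.
\item[(ii)] The element $\psi_q(\sigma)$ is a square in $\mu_{q+1}$ if and only if
$n_\sigma\chi_q(\sigma)$ is a square modulo $q$.
\item[(iii)] If $k=\Q$ and $\sigma$ is a complex conjugation, then
$\psi_q(\sigma)=-1$.
\item[(iv)] If $\psi_q$ is defined on all of $G_{\Q_q}$, then it takes values $\pm1$
on the inertia subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\rho_q(\tau)$ is a uniformizer of $C_q$, so conjugation by it induces
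$z\mapsto z^q$. Its trace is divisible by $q$, so its characteristic equation shows
that $\rho_q(\tau)^2/n_\tau$ has residue in $\F_q$. Part (ii) follows from
(\ref{det}), as $\psi_q(\sigma)^{(q+1)/2}=(z^{q+1})^{(1-q)/2}$.

In (iii), $f_\sigma\circ\sigma$ is continuous on $A(\C)$. Hence $\rho_q(\sigma)$ lies
in the commutant of $B_D$ on $H_1(A(\C),\Q)$, a quaternion algebra over $\Q$. Its
square is $\pm n_\sigma$, and $n_\sigma>1$ because $X_D(\R)=\emptyset$. So it is not a
scalar, its trace is $0$, and $z^q=-z$. Part (iv) follows from local class field
theory, since $(q-1,q+1)=2$.
\end{proof}

Now let $k=\Q_p$, or restrict to any decomposition group at $p$. The surface $A$ has
potentially good reduction (\cite{Jo}, \S3), and its reduction $\tilde A/\bar\F_p$ is
isogenous to the square of an elliptic curve. So the commutant $E$ of $B_D$ in
${\rm End}(\tilde A)\otimes\Q$ is an imaginary quadratic field or a definite
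quaternion algebra.

Let $\sigma$ lie in the inertia group ($\nu=0$) or be a Frobenius element ($\nu=1$).
Composing the Frobenius isogeny $\tilde A\to\tilde A^{(p^\nu)}$ with the reduction of
$f_\sigma$ gives an integral element $\alpha_\sigma\in E$. For every $q\mid D$,
$q\neq p$, the natural embedding $E\to C_q$ sends $\alpha_\sigma$ to $\rho_q(\sigma)$.
By (\ref{det}) the norm of $\alpha_\sigma$ is $N_\sigma=p^\nu n_\sigma$. Its trace
$t_\sigma\in\Z$ satisfies $t_\sigma^2\le4N_\sigma$, and is divisible by every prime
$q\neq p$ dividing $n_\sigma$.

\begin{lemma}\label{red}
Let $q\mid D$ be an odd prime different from $p$.
\begin{enumerate}
\item[(i)] Suppose that $q\nmid n_\sigma$. Then $\psi_q(\sigma)^3=1$ if and only if
$t_\sigma^2\equiv N_\sigma$ or $4N_\sigma\bmod q$, and $\psi_q(\sigma)^3=-1$ if and
only if $t_\sigma^2\equiv0$ or $3N_\sigma\bmod q$.
\item[(ii)] If $\sigma$ is in the inertia group and $n_\sigma>2$, then $q$ does not
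split in $\Q(\sqrt{-n_\sigma})$.
\item[(iii)] If $\sigma$ is in the inertia group and $n_\sigma=1$, then
$\alpha_\sigma$ is a root of unity. If it has order $4$, then $\psi_q(\sigma)^3=-1$
and $q\equiv3\bmod4$. Otherwise $\psi_q(\sigma)^3=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\psi_q(\sigma)+\psi_q(\sigma)^{-1}+2\equiv t_\sigma^2/N_\sigma\bmod q$, which
gives (i). On the inertia group, $\sigma\mapsto\alpha_\sigma$ is a homomorphism to
$E^*/\Q^*$. It has finite image, since $A$ has a model with good reduction over a
finite extension of $\Q_p$. So $\alpha_\sigma/\bar\alpha_\sigma$ is a root of unity,
that is, $t_\sigma^2/n_\sigma\in\{0,1,2,3,4\}$. If $n_\sigma>2$, then $t_\sigma=0$, or
else $n_\sigma=3$ and $t_\sigma=\pm3$. In both cases
$\Q(\alpha_\sigma)=\Q(\sqrt{-n_\sigma})$. The prime $q$ cannot split in a quadratic
field contained in the division algebra $C_q$. This proves (ii) and, together with
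(i), also (iii).
\end{proof}

By a \emph{tame generator} we mean an element of the inertia group which
topologically generates its tame quotient.

\begin{lemma}\label{ray}
Let $p=q\ge5$ divide $D$, and suppose that $n_\sigma=1$ on the inertia group. Let
$\tau$ be a tame generator, and let $e\in\{1,2,3\}$ be the order of $\alpha_\tau$
modulo $\pm1$. Then $\psi_q(\tau)^e=g^i$ for a generator $g$ of $\mu_{q+1}$ and an
integer $i$ with $|i|\le e$.
\end{lemma}

\begin{proof}
On the inertia group every $\alpha_\sigma$ has order at most $3$ modulo $\pm1$. Hence
$\sigma\mapsto\pm\alpha_\sigma$ is tame, and its kernel is $G_F$, where $F$ is the
extension of degree $e$ of $\Q_q^{\rm nr}$. For $\sigma\in G_F$ choose the sign of the
isomorphism $f_\sigma$ so that $\alpha_\sigma=1$. These isomorphisms form a descent
datum. They define a model of $A$, with its $\cO_D$-action, over $F$. This model has
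good reduction by the criterion of N\'eron--Ogg--Shafarevich. So $A[I_q]$, a line over
$\F_{q^2}$, extends to a finite flat group scheme over the integers of $F$.

By Raynaud's theorem (\cite{Ra}, Thm.~3.4.3), $G_F$ acts on this line by
$\theta^{a+bq}$, where $\theta:G_F\to\F_{q^2}^*$ is a fundamental character and
$0\le a,b\le e$. Up to an automorphism of $\F_{q^2}$, this action is the residue of
$\rho_q$. As $\tau^e$ is a tame generator for $F$, the element
$g=\theta(\tau^e)^{1-q}$ generates $\mu_{q+1}$. Thus $\psi_q(\tau^e)=g^{\pm(a-b)}$.
\end{proof}

\section{CM-points and class numbers}\label{CM}

For a prime $\ell\equiv3\bmod4$, the field $\Q(\sqrt{-\ell})$ has class number $1$
exactly when $\ell\in\{3,7,11,19,43,67,163\}$ \cite{St1}. The imaginary quadratic
fields of class number $2$ are those of discriminant $-d$, where $d$ is one of
\begin{equation}\label{list}
\begin{gathered}
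15,\ 20,\ 24,\ 35,\ 40,\ 51,\ 52,\ 88,\ 91,\ 115,\\
123,\ 148,\ 187,\ 232,\ 235,\ 267,\ 403,\ 427
\end{gathered}
\end{equation}
(Baker \cite{Ba}, Stark \cite{St2}).

\begin{proposition}\label{cm}
{\rm (i)} Let $\ell\mid D$ be a prime. If $B_D$ is split by an imaginary quadratic
field of class number $1$ ramified at $\ell$, then $X_D^{(D/\ell)}(\Q)\neq\emptyset$.

{\rm (ii)} The curves $X_{115}^{(5)}$, $X_{235}^{(5)}$ and $X_{403}^{(13)}$ have
rational points.

{\rm (iii)} If $X_D$ has a CM-point $Q$ such that $\Q(Q)$ is a quadratic field of
class number greater than $1$, then $D$ divides one of the numbers {\rm(\ref{list})}.
\end{proposition}

\begin{proof}
Let $Q$ have CM by an order $R$ of a field $L$, with ring class field $H_R$. Let $n$
be the product of the prime factors of $D$ which are inert in $L$. We use the
following facts (\cite{GR}, \S5; see also \cite{PS}). If $n>1$, then $\Q(Q)=H_R$, and
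the image of $Q$ in $X_D^{(n)}$ is defined over a subfield of index $2$. If $n=1$,
then $[H_R:\Q(Q)]=2$.

For (i) take the maximal order of the given field; then $n=D/\ell$. Part (ii) is a
case of \cite{RSY}, Prop.~4.1. In (iii), $n>1$ would give $\Q(Q)=H_R=L$, a field of
class number $1$. So all prime factors of $D$ ramify in $L$, and $R$ has class number
$2$. Then $L$ has class number $2$ as well, since it has two ramified primes.
\end{proof}

\begin{lemma}\label{smooth}
Let $\ell\equiv3\bmod4$ be a prime such that $K=\Q(\sqrt{-\ell})$ has class number
greater than $1$. Let $S$ be the set of odd integers $b$ such that all prime factors
of $(b^2+\ell)/4$ are less than $\ell/4$. Let $q$ be an odd prime inert in $K$. Then
$S$ meets at least three residue classes modulo $q$, and at least six if $q\geq13$.
\end{lemma}

\begin{proof}
We have $\ell\ge23$. Let $a$ be the least prime which splits in $K$; note that
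$q\ne a$. Reduction theory gives $3a^2\le\ell$, so $a<\ell/4$. Hence $b\in S$ whenever
$4a\mid b^2+\ell$ and $b^2<(a-1)\ell$.

If $a=2$, then $\pm1,\pm3,\pm5\in S$, which suffices. (For $\ell=23$ the values of
$(b^2+\ell)/4$ are $6,8,12$.) If $a=3$, then $\ell\geq59$ and $\pm1,\pm5,\pm7\in S$.
Here $-5,1,7$ are distinct modulo $q$, and all six are distinct if $q\ge13$.

Let $a\ge5$, so that $\ell\equiv19\bmod24$. Choose an odd $b$ with $0<b<a$ and
$a\mid b^2+\ell$. If $(6a-1)^2<(a-1)\ell$, then $S$ contains the six numbers $b+2aj$,
$-3\le j\le2$, which suffices. This inequality holds if $a\ge13$, and also if
$a\le11$ and $\ell\ge423$. The remaining primes are
$\ell=139$, $211$, $283$, $307$, $331$, $379$, with $a=5,5,7,7,5,5$ respectively. The
inequality holds for all of them except $139$. For $\ell=139$ use $\pm1,\pm9,\pm11$,
which give the values $35,55,65$. Here $-9,1,11$ are distinct modulo $q$, and all six
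are distinct if $q\ge13$.
\end{proof}

\begin{lemma}\label{two}
Let $\ell\equiv3$ and $m\equiv1\bmod4$ be primes with $\ell\ge23$ and
$\leg m\ell=-1$. Put $D=\ell m$ and $L=\Q(\sqrt{-D})$. Suppose that for every prime
$p\le\sqrt{D/3}$ which splits in $L$ there is an integer $s$ such that
\begin{enumerate}
\item[(a)] $s^2\le4p$ and $D$ divides $(4p-s^2)(p-s^2)$, or
\item[(b)] $ms^2\le4p$ and $\ell$ divides $(4p-ms^2)(p-ms^2)$.
\end{enumerate}
Then $L$ has class number $2$.
\end{lemma}

\begin{proof}
The product in (a) is non-zero and has absolute value at most $4p^2$. As $D>16$, this
forces $p$ to be odd. The product is then even, so $2D\le4p^2$, contrary to
$3p^2\le D$. Hence (b) holds.

Write $y=ms^2$ and $y-jp=u\ell$ with $j\in\{1,4\}$. Since $p\nmid D$ we have
$su\neq0$ and $y<4p$. Thus $m<4p$ and $\ell<4p$, so $p$ is odd and $p>\sqrt D/4$. We
also have $s^2|u|D=y|y-jp|$. If $j=4$, the right side is at most $4p^2<2D$, whence
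$s^2=|u|=1$ and $p=(\ell+m)/4$. If $j=1$, it is less than $12p^2\le4D$, whence $s^2=1$
and, by parity, $u=\pm2$. The case $u=-2$ would give $2D=y(p-y)\le p^2/4$, which is
absurd. So $p=m-2\ell$.

In particular $2$ is inert in $L$. Every ideal class contains a primitive ideal of
norm $a\le\sqrt{D/3}$, and $a$ is odd. If no split prime divides $a$, the class has
order at most $2$. If a split prime $p$ divides $a$, then $a/p<4/\sqrt3<3$, so $a=p$.
For $p=(\ell+m)/4$ the class is that of a form $pX^2\pm\frac{\ell-m}2XY+pY^2$, and
again has order at most $2$. So at most two classes have order greater than $2$. By
genus theory exactly two classes have order at most $2$, and $\leg m\ell=-1$ implies
that the class number is not divisible by $4$. It is therefore $2$.
\end{proof}

\section{Descent and infinite families of counter-examples}\label{fam}

\begin{theorem}\label{eight}
Let $\ell_1,\ell_2,\ell_3$ be a cyclic triple for $D$. Then
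$$Y=X_D/\langle\om_{D/\ell_1},\om_{D/\ell_2},\om_{D/\ell_3}\rangle$$
has points everywhere locally, and $Y(\mathbb A_\Q)^{\rm Br}=\emptyset$. In
particular, $Y$ is a counter-example to the Hasse principle over $\Q$.
\end{theorem}

\begin{proof}
Local points exist by Proposition \ref{loc8}. If $n=m_j$ or $n=\ell_{j-1}\ell_{j+1}$,
then $\ell_j$ splits in $\Q(\sqrt{-n})$ by (\ref{sym}), so $\om_n$ has no fixed
points. Hence $Z=X_D^{(D_0)}\to Y$ is a torsor under $V=\{1,u_1,u_2,u_3\}$, where
$u_j$ is the common class of these two involutions. Note that $u_1u_2u_3=1$. Suppose
that some twist ${}^xZ$ has points everywhere locally.

By Lemma \ref{red} (ii), the image under $x$ of an inertia group at $p$ can contain
$u_j$ only if $p=\ell_j$. Therefore $x=\prod_{j\in J}x_j$ for some
$J\subset\{1,2,3\}$, where $x_j:G_\Q\to\langle u_j\rangle$ is the character of
$\Q(\sqrt{-\ell_j})$.

We claim that $J=\{1,2,3\}$. By cyclic symmetry it is enough to rule out $2\notin J$.
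In that case $x(G_{\Q_{\ell_1}})\subset\langle u_1\rangle$, because
$\leg{\ell_1}{\ell_3}=1$. Apply Section \ref{nec} with $k=\Q_{\ell_1}$. No $n_\sigma$
is divisible by $\ell_1$, so $\psi_{\ell_1}$ is defined on all of $G_k$. Let $\tau$ be
a tame generator. By Lemma \ref{psi} (iv), $\psi_{\ell_1}(\tau)=\pm1$, and this is a
square in $\mu_{\ell_1+1}$ since $4\mid\ell_1+1$. But $\chi_{\ell_1}(\tau)$ is not a
square modulo $\ell_1$, so by Lemma \ref{psi} (ii) neither is $n_\tau$. Hence
$n_\tau\neq1,D_0$. This means that $x(\tau)=u_1$ and $\ell_2\mid n_\tau$.

We can therefore choose a Frobenius element $\varphi$ with $x(\varphi)=1$, that is,
$n_\varphi\in\{1,D_0\}$. Write $\varphi\tau\varphi^{-1}\tau^{-1}=\tau^{\ell_1-1}w$
with $w$ in the wild inertia group. Lemma \ref{psi} (i) gives
$\psi_{\ell_2}(\varphi)^2=\psi_{\ell_2}(w)$, an element of odd order. So the order of
$\psi_{\ell_2}(\varphi)$ is not divisible by $4$. Since $4\mid\ell_2+1$, it follows
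that $\psi_{\ell_2}(\varphi)$ is a square in $\mu_{\ell_2+1}$. By Lemma \ref{psi}
(ii), $n_\varphi\ell_1$ is a square modulo $\ell_2$. This contradicts
$\leg{D_0}{\ell_2}=1$ and $\leg{\ell_1}{\ell_2}=-1$, and proves the claim.

Thus $x$ sends complex conjugation to $u_1u_2u_3=1$, and ${}^xZ\simeq Z$ over $\R$.
But $\ell_1$ splits in $\Q(\sqrt{D_0})$, so $Z(\R)=\emptyset$ by Proposition
\ref{known} (ii). Hence no twist has points everywhere locally.
\end{proof}

\begin{corollary}\label{density}
The proportion of discriminants $D\le T$ for which some Atkin--Lehner quotient of
$X_D$ violates the Hasse principle over $\Q$ tends to $1$ as $T\to\infty$.
\end{corollary}

\begin{proof}
Give $\hat\Z$ its Haar probability measure. Call a prime $\ell\equiv3\bmod4$
admissible for $a\in\hat\Z$ if $a/\ell$ is a non-square unit in $\Z_\ell$. These events
are independent, with probabilities $(\ell-1)/2\ell^2$. By Dirichlet's theorem and the
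Borel--Cantelli lemma, almost every $a$ has infinitely many admissible primes in every
invertible residue class contained in $3+4\Z$. For such an $a$, choose two admissible
primes and order them so that $\leg{\ell_1}{\ell_2}=-1$. The conditions
$\leg{\ell_2}{\ell_3}=\leg{\ell_3}{\ell_1}=-1$ hold on a suitable class modulo
$4\ell_1\ell_2$, hence for some admissible $\ell_3$.

So the measure of the set of $a$ having such a triple of primes below $y$ tends to $1$
as $y\to\infty$. This set is a finite union of residue classes. Therefore the integers
with no such triple have natural density $0$. The discriminants $D$ have density
$3/\pi^2>0$, so almost all of them have a cyclic triple.
\end{proof}

\begin{theorem}\label{four}
Let $D=6r_1r_2$ be as in Proposition \ref{loc4}. Suppose that each of $7$, $11$, $37$,
$41$, $67$, $139$ is a square modulo $r_1$ or modulo $r_2$. Then
$Y=X_D/\langle\om_{D/2},\om_{D/3}\rangle$ has points everywhere locally, and
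$Y(\mathbb A_\Q)^{\rm Br}=\emptyset$. There are infinitely many such $D$.
\end{theorem}

\begin{proof}
Local points exist by Proposition \ref{loc4}, and the last assertion follows from
Dirichlet's theorem. The prime $3$ splits in $\Q(\sqrt{-D/3})$, and both $r_1$ and
$r_2$ split in $\Q(\sqrt{-6})$. So $Z=X_D^{(D/2)}\to Y$ is an unramified double
covering. If ${}^xZ$ has points everywhere locally, then $x$ is unramified outside $3$
by Lemma \ref{red} (ii). Thus $x$ is trivial or is the character of $\Q(\sqrt{-3})$.
In both cases ${}^xZ\simeq Z$ over $\Q_{37}$.

We show that $Z(\Q_{37})=\emptyset$ using Proposition \ref{known} (iii). The imaginary
quadratic fields with an integer of norm $37$ are the $\Q(\sqrt{t^2-148})$ with
$0\le t\le12$. These are the fields $\Q(\sqrt{-d})$ with
$$d=1,\ 3,\ 7,\ 11,\ 21,\ 33,\ 37,\ 67,\ 123,\ 139 ,$$
and $r_1$ or $r_2$ splits in each of them. Now suppose that an imaginary quadratic
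field splitting $B_D$ has an integer of norm $37D/2$. The primes dividing $D/2$ must
then ramify, and so they divide its trace. As $D/2>148$, the trace is $0$ and the field
is $\Q(\sqrt{-111r_1r_2})$. But $2$ splits in this field, a contradiction.
\end{proof}

\section{Descent for one involution}\label{inv}

\begin{theorem}\label{one}
Let $m>1$ be a divisor of $D$ such that $\om_m$ has no fixed points. Then
$X_D^{(m)}(\Q)\neq\emptyset$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $D/m$ is a prime, and $B_D$ is split by an imaginary quadratic field of
class number $1$ ramified at this prime;
\item[(ii)] $(D,m)$ is $(115,5)$, $(235,5)$ or $(403,13)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by Proposition \ref{cm}. Conversely, let
$Q\in X_D(\bar\Q)$ lie over a rational point of $X_D^{(m)}$.

\smallskip
\emph{Step 1: the field of definition of $Q$.} We apply Proposition \ref{known} (i)
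and (v). As $\om_D$ has fixed points, $\ell=D/m$ is prime. If $\ell=2$, then (i)
holds, so let $\ell$ be odd. Then $\leg m\ell=-1$, while $\leg{-m}\ell=1$ because
$\om_m$ has no fixed points. Hence $\ell\equiv3\bmod4$, and every prime factor of $m$
is inert in $K=\Q(\sqrt{-\ell})$. Also $m>2$, since $\Q(\sqrt{-1})$ splits
$B_{2\ell}$.

The field $\Q(Q)$ is imaginary quadratic, and the corresponding twist of $X_D$ has a
rational point. By Lemma \ref{red} (ii) with $q=\ell$, this field is unramified
outside $\ell$. Thus $\Q(Q)=K$.

If $K$ has class number $1$, then (i) holds. From now on suppose that its class number
is greater than $1$, so that $\ell\geq23$. It is enough to show that $D$ divides one
of the numbers (\ref{list}), because only $115$, $235$ and $403$ are divisible by such
a prime $\ell$. By Proposition \ref{cm} (iii) we may assume that $Q$ is not a
CM-point. We then have $n_\sigma=1$ on $G_K$ and $n_\sigma=m$ outside $G_K$.

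\smallskip
\emph{Step 2: cancelling the ramification.} The character $\eta=\psi_\ell^3$ is
defined on $G_\Q$. It takes values $\pm1$ on every inertia group, by Lemmas \ref{psi}
(iv) and \ref{red} (iii). Hence $\eta^2=1$, and we regard $\eta$ as a sign. Fix an odd
prime $q\mid m$ and put
$$\xi=\eta\,\psi_q^3:G_K\longrightarrow\mu_{q+1}.$$
By Lemma \ref{red} (iii), the two factors take the same value $\pm1$ on each element
of an inertia group at a prime $p\neq\ell,q$. So $\xi$ is unramified at such primes.
The inertia group of $K$ at $\ell$ is generated by wild inertia and by $\tau^2$, where
$\tau$ is a tame generator for $\Q_\ell$. Both factors take values $\pm1$ on this
group, so they are trivial on wild inertia. Both are trivial on $\tau^2$, the second
by Lemma \ref{psi} (i). Thus $\xi$ is unramified outside $q$. Its order is prime to
$q$, so it is a character of the ray class group of $K$ modulo $q$.

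Let $p<\ell/4$ be a prime which splits in $K$; then $p\nmid D$. Let $\varphi$ be a
Frobenius element at any place over $p$. Since $\eta(\varphi)=\pm1$, Lemma \ref{red}
(i) gives $t_\varphi^2\equiv jp\bmod\ell$ with $j\in\{0,1,3,4\}$. Both sides lie in
$[0,4p]$, so they are equal, and hence $j=0$ or $3$. The same lemma now gives
$\eta(\varphi)=\psi_q(\varphi)^3=-1$. Therefore
\begin{equation}\label{triv}
\xi(\mathfrak p)=1\quad\text{for every split prime $\mathfrak p$ of $K$ of norm less
than $\ell/4$.}
\end{equation}

\smallskip
\emph{Step 3: the ramification at $q$.} Let $\tau$ now be a tame generator at $q$. On
principal ideals, $\xi$ defines a character of $(\cO_K/q)^*=\F_{q^2}^*$ whose order is
that of $\xi(\tau)$. This character factors through $\F_{q^2}^*/\F_q^*$, where its
kernel has order
$$\kappa=(q+1)/{\rm ord}\,\xi(\tau).$$
For $b$ in the set $S$ of Lemma \ref{smooth}, the element $(b+\sqrt{-\ell})/2$
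generates a product of primes as in (\ref{triv}), and so lies in the kernel. These
elements are non-trivial modulo $\F_q^*$, and they are distinct for distinct
$b\bmod q$. Hence
\begin{equation}\label{kappa}
\kappa\ge4,\qquad\text{and}\qquad \kappa\ge7\ \text{ if }q\ge13 .
\end{equation}
On the other hand, $\psi_q(\tau)$ is not a square in $\mu_{q+1}$, by Lemma \ref{psi}
(ii). If $q=3$, then $\xi(\tau)$ has order $4$ and $\kappa=1$, which is impossible. So
$q\geq5$, and $\psi_q(\tau)^e=g^i$ as in Lemma \ref{ray}.

If $e=1$ or $3$, then $\eta(\tau)=1$ and $i$ is odd. So $\xi(\tau)$ is $g^{\pm1}$ or
$g^{\pm3}$, and $\kappa\le3$, contrary to (\ref{kappa}). Hence $e=2$, $\eta(\tau)=-1$,
and $i$ is even.

If $i=0$, then $\psi_q(\tau)=-1$ is a non-square, so $q\equiv1\bmod4$ and
$\xi(\tau)=1$. If $i=\pm2$, then $\xi(\tau)=(\pm g)^{\pm3}$. The order of $-g$ is
$q+1$ when $q\equiv3\bmod4$, and $(q+1)/2$ otherwise. This gives $\kappa\le3$ and
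$\kappa\le6$ respectively. By (\ref{kappa}) we must have $q=5$ and $\kappa=6$. Thus in
every case
$$q\equiv1\bmod4,\qquad\alpha_\tau\text{ has order }4,\qquad\xi(\tau)=1 .$$
So $\xi$ is a character of the class group of $K$. This group is generated by the
primes in (\ref{triv}), and hence $\xi=1$.

\smallskip
\emph{Step 4: conclusion.} Step 3 applies to every odd prime factor of $m$, so all of
them are congruent to $1$ modulo $4$. But $\alpha_\tau$ has order $4$, so by Lemma
\ref{red} (iii) every odd prime factor of $D/q$ is congruent to $3$ modulo $4$. Since
$m$ has an odd number of prime factors, we get $m=q$.

As $m\equiv1\bmod4$, the same lemma shows that no $\alpha_\sigma$ has order $4$ at a
prime $p\nmid D$. So $\eta$ is unramified outside $D$. It is ramified at $m$, and it is
odd by Lemma \ref{psi} (iii). Therefore $\eta$ is the character of $L=\Q(\sqrt{-D})$.

Let $p$ split in $L$, and let $\varphi$ be a Frobenius element at $p$. Then
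$\psi_\ell(\varphi)^3=1$. If $p$ splits in $K$, then also $\psi_m(\varphi)^3=1$,
because $\xi=1$. Lemma \ref{red} (i) then gives condition (a) of Lemma \ref{two} with
$s=t_\varphi$. If $p$ is inert in $K$, then $N_\varphi=mp$ and $t_\varphi=ms$ for an
integer $s$, and we obtain condition (b). By Lemma \ref{two} the class number of $L$
is $2$, so $D$ is one of the numbers (\ref{list}).
\end{proof}

\begin{corollary}\label{primes}
Let $\ell$ and $m$ be odd primes with $\ell\equiv3\bmod4$ and $\leg m\ell=-1$. Then
$X_{\ell m}^{(m)}$ has a rational point if and only if
$$\ell\in\{3,7,11,19,43,67,163\}\quad\text{or}\quad
(\ell,m)\in\{(23,5),(47,5),(31,13)\}.$$
The same holds for the twist of $X_{\ell m}$ by $\om_m$ and $\Q(\sqrt{-\ell})$. No
other quadratic twist by $\om_m$ has a rational point.
\end{corollary}

\begin{proof}
Here $\om_m$ has no fixed points and $\Q(\sqrt{-\ell})$ splits $B_{\ell m}$. Apply the
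theorem and Step 1 of its proof.
\end{proof}

\noindent{\bf Numerical examples.} We have $\leg37=\leg7{11}=\leg{11}3=-1$. So
$3,7,11$ is a cyclic triple for $D=231r$ whenever the prime $r$ is a non-zero square
modulo $3$, $7$ and $11$. The least such prime is $37$. For all these $r$ the curve
$X_{231r}/\langle\om_{21},\om_{33},\om_r\rangle$ violates the Hasse principle over
$\Q$.

For $\ell=23$, Corollary \ref{primes} shows that $X_{23m}^{(m)}(\Q)=\emptyset$ for
every prime $m\ne5$ with $\leg m{23}=-1$. The case $m=107$ is the example of
\cite{RSY}.

\medskip
\noindent{\it Remark.} Two questions are left open here. We do not know whether
infinitely many of the curves without rational points in Theorem \ref{one} have points
everywhere locally. For the curves of Corollary \ref{primes}, Lemma \ref{ss} with
$n=m$ covers only the primes with $\leg p\ell=-1$, and we have no uniform way of
checking Proposition \ref{known} (iii) at the others. Also, the proof of Theorem
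\ref{one} uses dihedral rather than abelian extensions of $\Q$. Unlike the proofs of
Section \ref{fam}, it does not exhibit a Manin obstruction.

\end{document}
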